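\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\sm}{\setminus}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lY}{\mathsf{Y}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ass}{Assumption}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newenvironment{cpf}
{\begin{trivlist}\item[]{\em Proof of claim.}}
{\hfill$\diamond$\end{trivlist}}

\title{A short proof of a tight bound\\ for red-blue-yellow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with red, blue and yellow edges. Aprile and Di Summa (2026) gave a deterministic polynomial-time algorithm that finds a matching with $k_R$ red edges, $k_B$ or $k_B-1$ blue edges, and size at least $\floor{\alpha^*}-3$, whenever the linear relaxation with color requirements $k_R,k_B$ is feasible and has value $\alpha^*$. Their proof rests on a detailed study of how a plane curve crosses its translates. We give a short elementary proof, which consists of counting modulo two along a closed sequence of matchings. It also improves the bound to $\floor{\alpha^*}-2$, which is best possible.
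\end{abstract}

\section{Introduction}\label{sec:intro}

In 1982, Papadimitriou and Yannakakis \cite{PY} asked how hard it is to decide whether a graph with red and blue edges has a perfect matching with a prescribed number of red edges. This \emph{exact matching problem} can be solved in randomized polynomial time \cite{MVV}, and has become a standard test case for derandomization. Recent preprints announce deterministic algorithms running in polynomial time on bipartite graphs \cite{Du} and in subexponential time on general graphs \cite{Goel}. Yuster \cite{Yuster} showed that deterministic polynomial time suffices on all graphs if one edge of the matching may be given up. (From now on, ``efficiently'' means in deterministic polynomial time.)

Aprile and Di Summa \cite{ADS} extended Yuster's approach to the \emph{red-blue-yellow matching problem}:
\begin{quote}
The edge set $E$ of a graph $G$ is partitioned into color classes $R,B,Y$, and integers $k_R,k_B\ge0$ are given. Among the matchings with $k_R$ edges in $R$ and $k_B$ edges in $B$, find a largest one.
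\end{quote}
Let $P_M(G)$ be the matching polytope of $G$, and write $x(F)=\sum_{e\in F}x_e$. The linear relaxation of the problem is
\begin{equation}\label{eq:LP}
\alpha^*=\max\{x(E): x\in P_M(G),\ x(R)=k_R,\ x(B)=k_B\}.
\end{equation}

\begin{thm}[{\cite[Theorem 3]{ADS}}]\label{thm:ADS}
If \eqref{eq:LP} is feasible, one can efficiently find a matching of size at least $\floor{\alpha^*}-3$ that has exactly $k_R$ red edges and either $k_B$ or $k_B-1$ blue edges.
\end{thm}

The proof in \cite{ADS} encodes an alternating cycle as a plane curve. Its core is a Crossing Lemma, which strengthens a result of Grandoni and Zenklusen \cite{GZ} through repeated use of the Jordan curve theorem. An analysis of the possible crossings gives a theorem on cycles. This is extended to fractional requirements and to unions of two matchings, and then applied to each possible shape of an optimal face of $P_M(G)$.

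We give a proof that needs none of these steps. It also saves one edge, which answers a question raised in \cite[Section 5]{ADS}.

\begin{thm}\label{thm:main}
If \eqref{eq:LP} is feasible, one can efficiently find a matching $M$ that has exactly $k_R$ red edges, either $k_B$ or $k_B-1$ blue edges, and at least $\floor{\alpha^*}-k_R-k_B-1$ yellow edges. In particular, $|M|\ge\floor{\alpha^*}-2$.
\end{thm}

The idea is as follows. After adding dummy nodes, we may work with perfect matchings. A matching that fails our requirements is labeled with a color of which it has too few edges. We join four perfect matchings surrounding the target by a closed sequence of almost perfect matchings, and check that the label switches between red and yellow an odd number of times. We then shrink the sequence to a single matching. Unless a suitable matching turns up on the way, shrinking preserves the parity, which is absurd.

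Apart from two textbook facts on $P_M(G)$, stated in Section \ref{sec:main}, everything is proved from scratch. Several of the ideas, however, come from earlier work.
\begin{itemize}
\item Exchanging edges one at a time along an alternating cycle is the method of \cite{Yuster}, and also underlies the canonical paths of Jerrum and Sinclair \cite{JS}. Choosing the starting edge so as to control a weight is the ``gasoline'' argument of Berger, Bonifaci, Grandoni and Sch\"afer \cite{BBGS}, of which Lemma \ref{lem:gas} is a variant. From \cite{ADS} we take the idea of using the two sides of a polygon that lie above and below $(k_R,k_B)$.
\item Our parity count is the usual proof of Sperner's lemma. Aharoni et al.\ \cite{AAB} applied that lemma to a disc filled with labeled perfect matchings, in order to represent three color classes of $K_{n,n}$ almost fairly. We follow the same plan. The new ingredient is a way to fill the disc in an arbitrary graph while exposing at most four nodes.
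\item When each color class is a perfect matching of size $n$, Anastos, Fabian, M\"uyesser and Szab\'o \cite{AFMS} proved by a switching argument that all color counts $(a_1,a_2,a_3)$ with sum $n-2$ are attained by matchings. This also follows from Theorem \ref{thm:main}, with $k_R=a_1$ and $k_B=a_2+1$.
\end{itemize}

\paragraph{Outline} Section \ref{sec:walk} builds the closed sequence and states the Parity Lemma, which describes the effect of shrinking it. Section \ref{sec:main} derives Theorem \ref{thm:main}. The Parity Lemma is proved in Section \ref{sec:parity}, and Section \ref{sec:final} lists some questions.

\section{Cycles and walks}\label{sec:walk}

In this section and in Section \ref{sec:parity}, $H$ is a graph on $2n$ nodes whose edges are red, blue, yellow or uncolored. Parallel edges are allowed. For a set $F$ of edges, $r(F)$, $b(F)$ and $y(F)$ count its red, blue and yellow edges, and $p_F=(r(F),b(F),y(F))$. We fix integers $k_R,k_B,k_Y\ge0$ with sum $t$ and make two assumptions, which will be verified in Section \ref{sec:main}.

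\begin{ass}\label{ass:hull}
We are given a list $\mathcal F$ of perfect matchings of $H$ such that $(k_R,k_B,k_Y)$ is in the convex hull of $\{p_M:M\in\mathcal F\}$.
\end{ass}

\begin{ass}\label{ass:colored}
Every matching of $H$ has at most $n-t$ uncolored edges. Hence a matching of size at least $n-j$ has at least $t-j$ colored edges.
\end{ass}

We are looking for a \emph{good} matching, that is, a matching $M$ with
\[r(M)\ge k_R,\qquad b(M)\ge k_B-1,\qquad y(M)\ge k_Y-1.\]
A matching that is not good gets the \emph{label} $\lR$, $\lB$ or $\lY$, according to which of these three inequalities is the first to fail. A \emph{door} is a pair of matchings, one labeled $\lR$ and the other $\lY$.

A \emph{step} of a sequence of matchings is a pair of consecutive terms, and the doors of the sequence are those steps that are doors. A \emph{walk} is a sequence of matchings, each of size at least $n-1$, in which every step $(L,L')$ satisfies $|L\sm L'|\le1$. It is \emph{closed} if its first and last terms coincide. Together, the next two statements produce a good matching.

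\begin{prop}\label{prop:odd}
One can efficiently construct a closed walk that contains a good matching or has an odd number of doors.
\end{prop}

\begin{lemma}[Parity Lemma]\label{lem:parity}
Given a closed walk with an odd number of doors, one can efficiently find a good matching.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:odd}: joining two matchings}

\begin{lemma}\label{lem:gas}
Given perfect matchings $M,M'$ of $H$ and rational edge weights $w$, one can efficiently find sets $M=Q_0,Q_1,\dots,Q_m=M'$ of $n$ edges each, with $m\le n$, such that every $Q_{i-1}\cap Q_i$ is a matching of size $n-1$ and every $Q_i$ satisfies $w(Q_i)\ge\min\{w(M),w(M')\}$.
\end{lemma}

\begin{proof}
The symmetric difference of $M$ and $M'$ consists of node-disjoint cycles. Consider one of them, with edges $a_1,c_1,\dots,a_\ell,c_\ell$ in cyclic order, where $a_i\in M$ and $c_i\in M'$. Put $g_i=w(c_i)-w(a_i)$, and call $g=g_1+\dots+g_\ell$ the gain of the cycle. The numbers $g_i-g/\ell$ add up to zero. Restart the numbering just after an index at which their partial sum is smallest. Then all their partial sums are nonnegative, so
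\[g_1+\dots+g_i\ge ig/\ell\ge\min\{0,g\}\qquad(1\le i\le \ell).\]
We switch the cycle by replacing $a_i$ with $c_i$ for $i=1,\dots,\ell$ in turn. By the above inequality, the weight never drops below the smaller of its values before and after the whole switch. On the cycle, the sets before and after the $i$-th replacement share the edges $c_1,\dots,c_{i-1},a_{i+1},\dots,a_\ell$, which are pairwise disjoint.

Starting from $M$, switch the cycles one at a time, those of nonnegative gain first. Measured between switches, the weight first rises from $w(M)$ and then falls to $w(M')$. Hence it is always at least $\min\{w(M),w(M')\}$.
\end{proof}

Put $L_0=M$, $L_{m+1}=M'$, and $L_i=Q_{i-1}\cap Q_i$ for $1\le i\le m$. Each of $L_i,L_{i+1}$ is obtained from $Q_i$ by deleting at most one edge, so $L_0,\dots,L_{m+1}$ is a walk. We call it the \emph{$w$-walk} from $M$ to $M'$, and we call $Q_i$ the \emph{carrier} of the step $(L_i,L_{i+1})$. A carrier $Q$ is \emph{high} if $b(Q)\ge k_B$, and \emph{low} if $y(Q)\ge k_Y$.

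\begin{obs}\label{obs:carrier}
Consider a step with carrier $Q$.
\begin{enumerate}
\item[(a)] If $Q$ is high, neither matching of the step is labeled $\lB$. If $Q$ is low, neither is labeled $\lY$.
\item[(b)] If exactly one matching of the step is labeled $\lR$, then $r(Q)=k_R$.
\item[(c)] If $r(Q)\le k_R$, then $Q$ is high or low.
\end{enumerate}
\end{obs}

\begin{proof}
Parts (a) and (b) hold because both matchings are subsets of $Q$ that miss at most one of its edges. By Assumption \ref{ass:colored}, $Q$ has at least $t-1$ colored edges. So $r(Q)\le k_R$ implies $b(Q)+y(Q)\ge k_B+k_Y-1$, which gives (c).
\end{proof}

\subsection{Proof of Proposition \ref{prop:odd}: going around the target}

By Assumption \ref{ass:hull}, the convex hull of the points $(r(M),b(M))$, $M\in\mathcal F$, is a possibly degenerate polygon containing $(k_R,k_B)$. Its highest point with first coordinate $k_R$ is a vertex or lies on a nonvertical side. In the first case, let $M_1=M_2\in\mathcal F$ correspond to the vertex, and let $\lambda=0$. Otherwise, let $M_1,M_2\in\mathcal F$ correspond to the left and right ends of the side, and let $\lambda$ be its slope. In both cases,
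\[r(M_1)\le k_R\le r(M_2),\qquad b(M_i)-\lambda r(M_i)\ge k_B-\lambda k_R\quad(i=1,2).\]
The same construction with yellow in place of blue gives $M_3,M_4\in\mathcal F$ and $\mu$ such that
\[r(M_4)\le k_R\le r(M_3),\qquad y(M_i)-\mu r(M_i)\ge k_Y-\mu k_R\quad(i=3,4).\]
Our closed walk is the concatenation of the four $w$-walks below. The last column follows from Lemma \ref{lem:gas}.
\begin{center}
\begin{tabular}{l|c|c|l}
walk & ends & $w$ & property of every carrier $Q$\\\hline
top & $M_1\to M_2$ & $b-\lambda r$ & if $r(Q)=k_R$, then $Q$ is high\\
right & $M_2\to M_3$ & $r$ & $r(Q)\ge k_R$\\
bottom & $M_3\to M_4$ & $y-\mu r$ & if $r(Q)=k_R$, then $Q$ is low\\
left & $M_4\to M_1$ & $-r$ & $r(Q)\le k_R$
\end{tabular}
\end{center}

Suppose that the closed walk contains no good matching, so that all its terms are labeled. Neither $M_2$ nor $M_3$ is labeled $\lR$. Since $M_1$ is a carrier of the top walk and $r(M_1)\le k_R$, it is labeled $\lR$ or it is high. Thus its label is $\lR$ or $\lY$. Likewise, the label of $M_4$ is $\lR$ or $\lB$. We count the doors using Observation \ref{obs:carrier}.

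\begin{itemize}
\item \emph{Top.} By (b) and (a), the doors are precisely the steps with exactly one label $\lR$. As $M_2$ is not labeled $\lR$, their number is odd if and only if $M_1$ is labeled $\lR$.

\item \emph{Left.} By (c) and (a), no step has both labels $\lB$ and $\lY$. So the doors are precisely the steps with exactly one label $\lY$. As $M_4$ is not labeled $\lY$, their number is odd if and only if $M_1$ is labeled $\lY$.

\item \emph{Bottom.} By (b) and (a), there are no doors.

\item \emph{Right.} Let $L_i,\dots,L_j$ be a maximal run of terms labeled $\lR$. It contains neither end of this walk. For $i\le h\le j$, the carriers $Q_{h-1}$ and $Q_h$ have more red edges than $L_h$, so each of them consists of $L_h$ and one red edge. Hence $Q_{i-1},\dots,Q_j$ all have the same color counts, with exactly $k_R$ red edges. By (c), they are all high or all low. By (a), $L_{i-1}$ and $L_{j+1}$ are then both labeled $\lY$ or both labeled $\lB$. So each run accounts for two doors or none.
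\end{itemize}
Since $M_1$ has exactly one of the labels $\lR,\lY$, the total number of doors is odd. This proves Proposition \ref{prop:odd}.\qed

\section{Main result and proof}\label{sec:main}

To reach the setting of Section \ref{sec:walk}, we use two standard facts.
\begin{enumerate}
\item[(P1)] If two matchings correspond to adjacent vertices of $P_M(G)$, their symmetric difference is a single path or cycle \cite{Chvatal}. In particular, their sizes differ by at most one.
\item[(P2)] Let $P$ be the intersection of $P_M(G)$ with given rational hyperplanes. One can efficiently maximize a linear function over $P$, and write any given rational point of $P$ as a convex combination of vertices of $P$. (Separation over $P$ is efficient by \cite{Edmonds,PR}, and both tasks reduce to separation by \cite[Chapter 6]{GLS}.)
\end{enumerate}

\begin{thm*}[\ref{thm:main}, restated]
If \eqref{eq:LP} is feasible, one can efficiently find a matching $M$ that has exactly $k_R$ red edges, either $k_B$ or $k_B-1$ blue edges, and at least $\floor{\alpha^*}-k_R-k_B-1$ yellow edges. In particular, $|M|\ge\floor{\alpha^*}-2$.
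\end{thm*}

\begin{proof}
Compute an optimal solution $x^*$ of \eqref{eq:LP}. Let $k_Y=\floor{x^*(Y)}$ and $t=k_R+k_B+k_Y=\floor{\alpha^*}$. Scaling down the yellow coordinates of $x^*$ gives a point $x\in P_M(G)$ with $(x(R),x(B),x(Y))=(k_R,k_B,k_Y)$.

This point lies in $P=\{z\in P_M(G):z(E)=t\}$. Every vertex of $P$ is a vertex of $P_M(G)$. Indeed, it would otherwise lie on an edge of $P_M(G)$ joining a matching of size less than $t$ to one of size greater than $t$, contrary to (P1). So by (P2) we can write $x$ as a convex combination of incidence vectors of matchings of size $t$.

Let $V$ be the node set of $G$. Form $H$ by adding $|V|-2t$ new nodes, each joined to all of $V$ by uncolored edges. Then $H$ has $2n$ nodes, where $n=|V|-t$. Each matching in our convex combination extends by uncolored edges to a perfect matching of $H$, which gives Assumption \ref{ass:hull}. Assumption \ref{ass:colored} holds because every uncolored edge contains one of the $n-t$ new nodes.

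Proposition \ref{prop:odd} and Lemma \ref{lem:parity} now yield a good matching. Delete its uncolored edges, its red edges in excess of $k_R$, and its blue edges in excess of $k_B$. What remains is the required matching of $G$.
\end{proof}

\begin{remark}\label{rem:tight}\em
The bound $\floor{\alpha^*}-2$ is tight, by an example from \cite[Section 3]{ADS}. Take two disjoint cycles of length 8, one alternating red and yellow, the other alternating blue and yellow, and let $k_R=k_B=2$. Giving value $1/2$ to every edge shows that $\alpha^*=8$. A matching with two red edges and one or two blue edges is perfect on neither cycle, so its size is at most 6. The loss of a blue edge is also unavoidable: consider a cycle of length 4 alternating red and blue, with $k_R=k_B=1$.
\end{remark}

\section{Shrinking a walk and the Parity Lemma}\label{sec:parity}

Fix a perfect matching $N$ of $H$. For a matching $L$ and a set $S\subseteq N$, let
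\[L*S=S\cup\{e\in L: e\text{ shares no node with an edge of }S\}.\]
This is the matching obtained by forcing $S$ into $L$. Note that $L*\emptyset=L$ and $L*N=N$.

\begin{obs}\label{obs:order}
Given a matching $L$ of size at least $n-1$, one can efficiently order $N$ as $e_1,\dots,e_n$ so that $|L*\{e_1,\dots,e_i\}|\ge n-1$ for all $i$.
\end{obs}

\begin{proof}
Force the edges in one at a time. If the current matching is perfect, take any edge of $N$ not yet chosen: it displaces at most two edges. Otherwise, take the edge of $N$ at an exposed node: it has not been chosen yet, and it displaces at most one edge.
\end{proof}

\begin{lemma*}[\ref{lem:parity}, restated]
Given a closed walk with an odd number of doors, one can efficiently find a good matching.
\end{lemma*}

\begin{proof}
For each matching $L$ of the walk, fix an order of $N$ as in Observation \ref{obs:order}. Let $d(L)$ be the number of doors of the resulting sequence $L$, $L*\{e_1\}$, $L*\{e_1,e_2\}$, \dots, $N$.

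Consider a step $(L,L')$ of the walk. Let $e_1,\dots,e_n$ and $f_1,\dots,f_n$ be the orders fixed for $L$ and $L'$, and put $S_i=\{e_1,\dots,e_i\}$ and $T_j=\{f_1,\dots,f_j\}$. Define an array of matchings by
\[A_{-1,j}=L'*T_j,\qquad A_{i,j}=L*(S_i\cup T_j)\qquad(0\le i,j\le n).\]
It looks as follows:
\[
\begin{array}{l|cccc}
 & j=0 & j=1 & \cdots & j=n\\\hline
i=-1 & L' & L'*T_1 & \cdots & N\\
i=0 & L & L*T_1 & \cdots & N\\
i=1 & L*S_1 & L*(S_1\cup T_1) & \cdots & N\\
\quad\vdots & \vdots & \vdots & & \vdots\\
i=n & N & N & \cdots & N
\end{array}
\]
A \emph{cell} consists of the four entries in two consecutive rows and two consecutive columns.

\begin{claim}\label{cl:size}
We have $|A_{i,j}|\ge n-2$ for all $i,j\ge0$.
\end{claim}

\begin{cpf}
Each of $L*S_i$ and $L'*T_j$ exposes at most two nodes. Suppose that a node $v$ is covered by both, but exposed by $A_{i,j}$. Then $S_i\cup T_j$ does not cover $v$. So $L*S_i$ covers $v$ by an edge $e=vu$ of $L$ that shares no node with $S_i$. As $e\notin A_{i,j}$, the node $u$ is covered by $T_j$. It follows that $e\notin L'$, for otherwise $L'*T_j$ would expose $v$. Thus $e$ is the only edge of $L\sm L'$, and $v$ is its only end not covered by $T_j$.

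There is therefore at most one such node $v$, and $A_{i,j}$ exposes at most $2+2+1$ nodes. The number of exposed nodes is even, so it is at most four.
\end{cpf}

\begin{claim}\label{cl:cell}
No cell contains all three labels.
\end{claim}

\begin{cpf}
Consider the cell in rows $i-1,i$ and columns $j-1,j$. Obtain $K$ from $A_{i,j}$ by deleting $\{e_i,f_j\}$ if $i\ge1$, and by deleting $(L\sm L')\cup\{f_j\}$ if $i=0$. By the definition of $*$, all four entries of the cell contain $K$. By Claim \ref{cl:size} we have $|K|\ge n-4$, so $K$ has at least $t-4$ colored edges by Assumption \ref{ass:colored}. If all three labels occurred in the cell, $K$ would have at most
\[(k_R-1)+(k_B-2)+(k_Y-2)=t-5\]
colored edges.
\end{cpf}

The algorithm computes the arrays of all steps and returns a good entry. To see that there is one, suppose that every entry is labeled.

Call a pair of horizontally or vertically adjacent entries a \emph{side}. If one of the four sides of a cell is a door, then by Claim \ref{cl:cell} the cell has only the labels $\lR$ and $\lY$, and its doors are the changes of label met in going once around it. So every cell has an even number of doors. Each inner side belongs to two cells and each boundary side to one, so the boundary of each array has an even number of doors.

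In the array of $(L,L')$, the last row and the last column are constant and have no doors. The first row has $d(L')$ doors. The first column has $d(L)$ doors, plus one if $(L,L')$ is a door. Hence $(L,L')$ is a door if and only if $d(L)+d(L')$ is odd. The sum of $d(L)+d(L')$ over the steps of a closed walk is even, since each term of the walk is counted twice. So the walk has an even number of doors, a contradiction.
\end{proof}

The walk of Proposition \ref{prop:odd} has at most $4(n+1)$ steps. Once $\mathcal F$ is known, the algorithm of Theorem \ref{thm:main} therefore inspects only $O(n^3)$ matchings.

\section{Open questions and possible extensions}\label{sec:final}

First, one may ask on which instances a loss of one edge is enough. Boyadzhiyska, Christoph and Szab\'o \cite{BCS} improved the bound $n-2$ of \cite{AFMS} to $n-1$ for bipartite graphs. For arbitrary colorings bipartiteness does not help, as the graph in Remark \ref{rem:tight} is bipartite.

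Second, suppose that there are $h\ge4$ color classes $E_1,\dots,E_h$, and that $x\in P_M(G)$ has integer color counts $x(E_i)$. Methods based on necklace splitting round fractional matchings with errors that depend only on $h$; see \cite{GRSZ,HST}. Is there always a matching with $x(E_1)$ edges of the first color and at least $x(E_i)-1$ edges of every other color? Our proof gives a positive answer for $h=3$. The labels and the operation $*$ make sense for every $h$, but we do not know a higher-dimensional analogue of Proposition \ref{prop:odd} that exposes sufficiently few nodes.

\end{document}
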